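\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\chark}{char}
\newcommand{\gitq}{/\hspace{-0.25pc}/}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\HH{\mathrm{H}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\ba{\mathbf{a}}

\begin{document}

\title{Stability of Hilbert points of complete intersections}
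\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of any characteristic, we prove that every non-trivial Hilbert point of an Artinian complete intersection of type $(d,\dots,d)$ is semistable, and is polystable exactly when the linear system of defining equations is. This answers a question of Fedorchuk and extends the polystability of associated forms. The same statement holds for Chow semistable complete intersections of type $(d,\dots,d)$ of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to settle the GIT stability of all Hilbert points of Artinian complete intersections generated by forms of equal degrees, in every characteristic. The last of these Hilbert points is the associated form, so our result contains the polystability theorem of Fedorchuk and Isaev \cite{FI}. As an application, any one non-trivial graded piece of the Jacobian ideal can replace the associated form in their variant of the Mather-Yau theorem.

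Let $V$ be an $n$-dimensional vector space over a field $k$, and let $S=\Sym V$. Suppose $U\subset S_d$ is spanned by a regular sequence of length $n$, and let $I$ be the ideal generated by $U$. Then $S/I$ is a Gorenstein Artin algebra of socle degree $\nu:=n(d-1)$. For $d\le m\le\nu$, the subspace $I_m\subset S_m$ defines the \emph{$m^{th}$ Hilbert point}
\[
H_m(U)\in\Grass(\dim I_m,S_m),
\]
and we can ask about its stability under $\SL(V)$. The first Hilbert point is $U$ itself, which is semistable because its resultant is non-zero. The last one, $H_\nu(U)\in\PP S_\nu^\vee$, is the Macaulay inverse system of $S/I$, also called the associated form of $U$.

Alper and Isaev \cite{AI} raised the question of the semistability of $H_\nu(U)$ and answered it for $n=2$. Fedorchuk proved it for all $n$, and asked whether $H_m(U)$ is semistable for every $m$ \cite[\S1.2]{F}. Fedorchuk and Isaev then showed that in characteristic $0$ the point $H_\nu(U)$ is polystable whenever $U$ is, and left this statement open in positive characteristic \cite{FI}. Since $H_{\nu-1}(U)$ is dual to the span of the partial derivatives of the associated form, the results of \cite{F,FI2} on the gradient morphism also cover $m=\nu-1$ over $\CC$. We know of no general result for $d<m<\nu-1$. Writing $\mu$ for the Hilbert-Mumford index, we prove:

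\begin{theorem}[Theorems \ref{T:main} and \ref{T:weights}]\label{T:intro-artin}
Let $k$ be any field and let $U\in\Grass(n,S_d)$ be spanned by a regular sequence. For every $d\le m\le\nu$, the point $H_m(U)$ is semistable, and it is polystable (resp., stable) if and only if $U$ is. Moreover, every one-parameter subgroup $\rho$ of $\SL(V)$ satisfies
\begin{equation}\label{E:chain}
0\le\frac{\mu(H_d(U),\rho)}{\dim S_{\nu-d}}\le\frac{\mu(H_{d+1}(U),\rho)}{\dim S_{\nu-d-1}}\le\dots\le\frac{\mu(H_\nu(U),\rho)}{\dim S_0}.
\end{equation}
\end{theorem}

For $n=2$, the comparisons between consecutive Hilbert points in \eqref{E:chain} are sharp (Example \ref{X:sharp}). The Artinian hypothesis enters only through the fact that the Chow form of an empty complete intersection is a non-zero constant. In positive dimension, the Chow form is the only obstruction:

\begin{theorem}[Theorem \ref{T:main}]\label{T:intro-chow}
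Let $U\in\Grass(c,S_d)$ be spanned by a regular sequence, where $c<n$. If the subscheme defined by $U$ is Chow semistable, then for every $m\ge d$ the point $H_m(U)$ is semistable, and it is polystable (resp., stable) if and only if $U$ is.
\end{theorem}

The hypothesis is necessary, since semistability of $H_m(U)$ for all large $m$ implies Chow semistability \cite[\S3]{HH}. For arbitrary subschemes, one obtains Hilbert stability from Chow \emph{stability}, and only for $m\gg0$ (\emph{loc.\ cit.}). That Chow semistability implies semistability of $U$, which is the case $m=d$, is known; see \cite{Sano} and \cite[Appendix A]{HZ}.

When the degrees of the generators differ, the Hilbert points can be unstable, as the monomial example at the end of \cite{FI} shows. We prove that this example is the worst one.

\begin{theorem}[Theorem \ref{T:unbalanced}]\label{T:intro-unbalanced}
Let $I$ be generated by a regular sequence of degrees $d_1\ge\dots\ge d_n$, and let $\rho$ act on a basis $x_1,\dots,x_n$ of $V$ with weights $w_1\le\dots\le w_n$. Then the $\rho$-index of each Hilbert point of $I$ is at least that of the corresponding Hilbert point of $(x_1^{d_1},\dots,x_n^{d_n})$.
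\end{theorem}

The proofs in \cite{F,FI} exhibit one monomial outside $I_\nu$ of suitable weight. In lower degrees, a whole basis of $(S/I)_m$ is needed. We avoid constructing it by finding a fixed matrix of linear forms and a fixed vector space $T$ that give an isomorphism
\[
(S/I)_{m-1}^{N'}\oplus T\longrightarrow(S/I)_m^{N}
\]
for \emph{all} complete intersections $I$ of type $(d,\dots,d)$ at once. Its determinant is constant along $\SL(V)$-orbits, and this forces \eqref{E:chain}. The isomorphism is built from the supernatural and Ulrich bundles of Eisenbud and Schreyer \cite{ESW,ES} and the codimension two pure resolutions of Boij and S\"oderberg \cite{BS}. Building a given bundle out of supernatural ones is an idea from Boij-S\"oderberg theory; see in particular the work of Erman and Sam \cite{ErSa}.

\subsection*{Notation and conventions}
Throughout, $n\ge2$, $d\ge2$, $\nu=n(d-1)$, and $G:=\SL(V)$. Stability over $k$ means stability over $\bar k$, so from now on $k$ is algebraically closed, of arbitrary characteristic. The associated form is regarded as a line in $S_\nu^\vee$; this space is $\Sym^\nu V^\vee$ if $\chark(k)=0$ or $\chark(k)>\nu$.

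A non-zero vector $v$ in a representation of $G$ is \emph{semistable} if $0\notin\overline{G\cdot v}$, \emph{polystable} if $G\cdot v$ is closed, and \emph{stable} if in addition its stabilizer is finite. The same terms apply to $[v]$, and to points of Grassmannians via the Pl\"ucker embedding. For a one-parameter subgroup (1-PS) $\rho$, we let $\mu(v,\rho)$ be minus the order in $t$ of $\rho(t)v$. By \cite[Theorem 2.1]{GIT}, $v$ is semistable if and only if $\mu(v,\rho)\ge0$ for all $\rho$, and stable if and only if $\mu(v,\rho)>0$ for all non-trivial $\rho$. By \cite[Theorem 1.4]{Kempf}, the closed orbit in $\overline{G\cdot v}$ contains a point $\lim_{t\to0}\rho(t)v$. Hence a semistable $v$ is polystable if and only if $\lim_{t\to0}\rho(t)[v]\in G\cdot[v]$ whenever $\mu(v,\rho)=0$.

\subsection*{Roadmap of the paper}
Section \ref{S:prelim} recalls Hilbert points and Chow forms and states the main theorem. Section \ref{S:bases} contains the commutative algebra behind it, and Section \ref{S:proof} contains its proof. Section \ref{S:apps} gives applications to GIT quotients and to hypersurface singularities. Section \ref{S:unbalanced} treats unequal degrees by an independent argument.

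\section{Hilbert points of balanced complete intersections}\label{S:prelim}

\subsection{Hilbert points}
Fix $1\le c\le n$ and set $r:=n-c$. Let $\Grass(c,S_d)^\circ$ be the open set of subspaces $U=\langle g_1,\dots,g_c\rangle$ spanned by a regular sequence. We write $I:=(U)$ and $R:=S/I$, and call $R$ a \emph{balanced complete intersection}. Its Hilbert function does not depend on $U$, so $U\mapsto I_m$ is an equivariant morphism
\[
H_m\colon\Grass(c,S_d)^\circ\to\Gamma_m:=\Grass(\dim I_m,S_m).
\]
We call the degree $m$ \emph{non-trivial} if $0\ne I_m\ne S_m$. This means $m\ge d$ if $c<n$, and $d\le m\le\nu$ if $c=n$.

\begin{lemma}\label{L:immersion}
If $m$ is non-trivial, then $H_m$ is a locally closed immersion.
\end{lemma}

\begin{proof}
For $J\in\Gamma_m$, set $K(J):=\{f\in S_d\mid fS_{m-d}\subset J\}$. Since $R$ has no socle in degrees less than $m$, we have $K(I_m)=U$. On the reduced locally closed subscheme of $\Gamma_m$ where $\dim K(J)=c$, the spaces $K(J)$ form the kernel of a bundle map of constant rank, so $K$ is a morphism to $\Grass(c,S_d)$. Thus $H_m$ is a section of a separated morphism over $\Grass(c,S_d)^\circ$, and so is a closed immersion into $K^{-1}(\Grass(c,S_d)^\circ)$.
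\end{proof}

Given a 1-PS $\rho$, choose a basis of $V$ with $\rho(t)x_i=t^{w_i}x_i$, and write $w(x^\alpha):=\sum\alpha_iw_i$. The monomials of degree $m$ have total weight $0$. We set $\mu_m:=\mu(H_m(U),\rho)$; in particular, $\mu_m=0$ for $m<d$. The next lemma holds for any homogeneous ideal.

\begin{lemma}\label{L:monomials}
The index $\mu_m$ is the largest total weight of a set $B$ of monomials forming a basis of $R_m$. If $B$ attains this maximum, then, modulo $\rho(t)I_m$, every monomial of degree $m$ is a linear combination of elements of $B$ with coefficients in $k[t]$.
\end{lemma}

\begin{proof}
The non-zero Pl\"ucker coordinates of $I_m$ are indexed by the complements of the monomial bases of $R_m$, which gives the first claim. Write $x^\alpha\equiv\sum_{b\in B}c_b\,b$ modulo $I_m$. If $c_b\ne0$, then exchanging $b$ for $x^\alpha$ gives a basis, so $w(b)\ge w(x^\alpha)$. Applying $\rho(t)$, we get $x^\alpha\equiv\sum c_b\,t^{w(b)-w(x^\alpha)}b$ modulo $\rho(t)I_m$.
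\end{proof}

\subsection{Chow forms}
For $g=(g_1,\dots,g_c)\in S_d^c$ and $l=(l_1,\dots,l_r)\in V^r$, let $\Res(g,l)$ be the resultant of these $n$ forms. In every characteristic, it is an irreducible $G$-invariant polynomial, homogeneous of degree $d^{c-1}$ in each $g_i$, and it is non-zero exactly when $g_1,\dots,g_c,l_1,\dots,l_r$ is a regular sequence \cite{Jou}. The polynomial
\[
\Ch(g):=\Res(g,\,\cdot\,)\in k[V^r]
\]
is non-zero if and only if $g$ is a regular sequence. In that case it is the \emph{Chow form} of the complete intersection, and up to a scalar it depends only on $U$. The map $\Ch$ is $G$-equivariant.

Let $\cC\subset\Grass(c,S_d)^\circ$ be the open set where the Chow form is semistable, and put $\mu_{\Ch}:=\mu(\Ch(g),\rho)$. If $c=n$, then $\Ch(g)$ is a non-zero constant, so $\mu_{\Ch}=0$ and $\cC=\Grass(n,S_d)^\circ$. Our main result therefore treats both cases at once.

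\begin{theorem}\label{T:main}
Suppose $U\in\cC$ and $m$ is non-trivial. Then $H_m(U)$ is semistable, and it is polystable (resp., stable) if and only if $U$ is.
\end{theorem}

For the quantitative version, define $e_m$ and $\delta_m$ by
\[
\sum_m e_mz^m=\frac{z^d(1-z^d)^{c-1}}{(1-z)^n},\qquad
\delta_m:=\mu_m-\frac{e_m}{d^{c-1}}\,\mu_{\Ch}.
\]
Since $e_m=\dim\bigl(S/(g_1,\dots,g_{c-1})\bigr)_{m-d}$, we have $e_d=1$ and $e_m\ge1$ for $m\ge d$. For $m<d$, we have $e_m=\delta_m=0$.

\begin{theorem}\label{T:weights}
For every $U\in\Grass(c,S_d)^\circ$ and every 1-PS $\rho$:
\begin{enumerate}
\item $(\nu-m+n)\,\delta_m\ge(\nu-m+1)\,\delta_{m-1}$ for $d\le m\le\nu$.
\item If $c<n$, then $\delta_m\ge\delta_{m-d}$ for all $m\ge d$.
\end{enumerate}
\end{theorem}

Part (1) says that $\delta_m/\dim S_{\nu-m}$ is non-decreasing for $d-1\le m\le\nu$. When $c=n$, this is \eqref{E:chain}.

\section{Universal bases of graded modules}\label{S:bases}

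Any regular sequence $f_1,\dots,f_n\in S_d$ makes $S$ a free module over the ring $k[f_1,\dots,f_n]$, with a basis that depends on the sequence. In this section, we show that for suitable modules the dependence disappears after taking direct sums.

\begin{definition}
A \emph{universal basis} of a finitely generated graded $S$-module $M$ is a collection of subspaces $T_j\subset M_{-jd}$, for $j\ge0$, such that for every regular sequence $f_1,\dots,f_n\in S_d$ and every $i\ge0$ the map
\[
\bigoplus_{j\ge i}k[y_1,\dots,y_n]_{j-i}\otimes T_j\to M_{-id},\qquad y^\alpha\otimes\tau\mapsto f^\alpha\tau,
\]
is bijective. We say that $M$ is \emph{good} if $M^N$ has a universal basis for some $N\ge1$.
\end{definition}

Call a complex $0\to M'\to M\to M''\to0$ of graded modules \emph{$d$-exact} if it is exact in all degrees divisible by $d$. If $M''$ has a universal basis, then lifting it to subspaces $T_j\subset M_{-jd}$ gives isomorphisms
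\begin{equation}\label{E:split}
M'_{-id}\oplus\bigoplus_{j\ge i}k[y_1,\dots,y_n]_{j-i}\otimes T_j\xrightarrow{\ \sim\ }M_{-id}
\end{equation}
for all $i\ge0$ and all regular sequences $f$. It follows that $M$ is good if $M'$ and $M''$ are.

\begin{prop}\label{P:key}\hfill
\begin{enumerate}
\item The module $S(m)$ is good for every $m$.
\item For $d\le m\le\nu$, there is a $d$-exact complex
\[
0\to S(m-1)^{N'}\to S(m)^{N}\to M''\to0
\]
such that $N'/N=(\nu-m+1)/(\nu-m+n)$ and $M''$ has a universal basis.
\end{enumerate}
\end{prop}

We use the modules constructed in \cite[\S6]{ES}. Let $Q:=(\PP^1)^{n-1}$, with coordinates $[u_i:v_i]$ on the $i^{th}$ factor. The $n$ coefficients of the polynomial $\prod_i(u_i+v_iz)$ are sections of $\cO(1,\dots,1)$ with no common zero. Identifying them with a basis of $V$, we obtain for every $\ba=(a_1,\dots,a_{n-1})\in\ZZ^{n-1}$ a finitely generated graded $S$-module
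\[
M(\ba):=\bigoplus_{s\in\ZZ}\HH^0\bigl(Q,\cO(a_1+s-1,\dots,a_{n-1}+s-1)\bigr).
\]
The coefficients are symmetric in the factors, so permuting the entries of $\ba$ does not change the isomorphism class of $M(\ba)$. Note that $M(\ba)_s=0$ for $s\le-\min\ba$.

\begin{lemma}\label{L:ulrich}
Let $\ba=(b,b+e,\dots,b+(n-2)e)$ with $e\ge1$, and let $f_1,\dots,f_n\in S_e$ be a regular sequence. Then $\bigoplus_{j\ge0}M(\ba)_{e-b+je}$ is freely generated by $M(\ba)_{e-b}$ over $k[f_1,\dots,f_n]$. In particular,
\[
M(m+1,\dots,m+n-1)\simeq S(m)^{(n-1)!}.
\]
\end{lemma}

\begin{proof}
The $f_i$ define a finite morphism $\phi\colon Q\to\PP^{n-1}$ with $\phi^*\cO(1)=\cO(e,\dots,e)$. Let
\[
\mathcal F:=\phi_*\cO(e-1,2e-1,\dots,(n-1)e-1).
\]
Since $\cO_{\PP^1}(-1)$ has no cohomology, the K\"unneth formula shows that $\mathcal F(-i)$ has no cohomology for $1\le i\le n-1$. Every coherent sheaf on $\PP^{n-1}$ with this property is isomorphic to $\HH^0(\mathcal F)\otimes\cO$ by \cite[Proposition 2.1]{ESW}. This is the first claim, and the second is the case $e=1$.
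\end{proof}

\begin{lemma}\label{L:move}
Let $\ba'\in\ZZ^{n-2}$ and let $b_-<b<b_+$ be integers. Suppose that every multiple of $d$ strictly between $b_-$ and $b_+$ is greater than or equal to some entry of $\ba'$. Then there is a $d$-exact complex
\[
0\to M(\ba',b_-)^{b_+-b}\to M(\ba',b)^{b_+-b_-}\to M(\ba',b_+)^{b-b_-}\to0.
\]
\end{lemma}

\begin{proof}
Put $p:=b-b_-$ and $q:=b_+-b$. We first construct an exact sequence on $\PP^1$, following \cite[\S3]{BS}. Pulling back the standard sequences $0\to\cO(-1)^j\to\cO^{j+1}\to\cO(j)\to0$ along self-maps of $\PP^1$ of degrees $p$ and $q$, and twisting the second one, we obtain
\begin{gather*}
0\to\cO(-p)^q\to\cO^{q+1}\to\cO(pq)\to0,\\
0\to\cO^{p-1}\to\cO(q)^p\to\cO(pq)\to0.
\end{gather*}
The fiber product of the middle terms over $\cO(pq)$ is an extension of $\cO^{q+1}$ by $\cO^{p-1}$, hence is trivial. It surjects onto $\cO(q)^p$ with kernel $\cO(-p)^q$. After a twist, this gives
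\begin{equation}\label{E:P1}
0\to\cO(b_-)^q\to\cO(b)^{p+q}\to\cO(b_+)^p\to0.
\end{equation}

Pulling \eqref{E:P1} back from the last factor of $Q$ yields the required complex. Its degree $s$ part is obtained by twisting \eqref{E:P1} by $\cO(s-1)$, taking global sections, and tensoring with $\bigotimes_i\HH^0(\PP^1,\cO(a'_i+s-1))$. If $-s\le b_-$, it is exact because $\HH^1(\PP^1,\cO(b_-+s-1))=0$. If $-s\ge b_+$, or if $-s\ge a_i'$ for some $i$, then all its terms vanish. By assumption, these cases cover all $s$ divisible by $d$.
\end{proof}

Call $\ba\in\ZZ^{n-1}$ \emph{admissible} if, for every integer $j$ such that $jd$ is not an entry of $\ba$, the number
\[
\iota_j(\ba):=\#\{i\mid a_i<jd\}
\]
is equal to $0$, equal to $n-1$, or at least $j-1$.

\begin{lemma}\label{L:admissible}
If $\ba$ is admissible, then $M(\ba)$ is good.
\end{lemma}

\begin{proof}
We use descending induction on the number of distinct multiples of $d$ among the entries of $\ba$.

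Suppose first that the entries are $n-1$ distinct multiples of $d$. If they are consecutive multiples, then $M(\ba)$ is good by Lemma \ref{L:ulrich} with $e=d$. If not, let $jd$ be the smallest multiple of $d$ between $\min\ba$ and $\max\ba$ that is not an entry. Then $0<\iota_j(\ba)<n-1$, so $\iota_j(\ba)\ge j-1$ and
\[
\min\ba=(j-\iota_j(\ba))d\le d.
\]
Hence $M(\ba)_{-id}=0$ for all $i\ge1$, and $T_0:=M(\ba)_0$ is a universal basis.

Otherwise, after a permutation, $\ba=(\ba',b)$, where $b$ either is not divisible by $d$ or also occurs in $\ba'$. Thus every multiple of $d$ occurring in $\ba$ occurs in $\ba'$. Among the multiples of $d$ that are not entries of $\ba$, let $b_-$ be the largest one below $b$, and let $b_+$ be the smallest one above $b$. All multiples of $d$ strictly between $b_-$ and $b_+$ occur in $\ba'$, so Lemma \ref{L:move} applies.

Each of the tuples $(\ba',b_\pm)$ contains one more distinct multiple of $d$ than $\ba$. Both are admissible. Indeed, if $jd$ is not an entry of $(\ba',b_\pm)$, then it is not an entry of $\ba$ and does not lie in the closed interval with endpoints $b$ and $b_\pm$, so $\iota_j(\ba',b_\pm)=\iota_j(\ba)$. By induction, both modules $M(\ba',b_\pm)$ are good. Therefore $M(\ba)^{b_+-b_-}$ is good, and so is $M(\ba)$.
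\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
For $\ba=(m+1,\dots,m+n-1)$, the numbers $\iota_j(\ba)$ in the definition of admissibility are all $0$ or $n-1$. So (1) follows from Lemmas \ref{L:ulrich} and \ref{L:admissible}.

For (2), take
\[
\ba'=(m+1,\dots,m+n-2),\qquad b_-=m,\qquad b=m+n-1,\qquad b_+=nd.
\]
Then $b_+-b=\nu-m+1>0$ and $b_+-b_-=\nu-m+n$. The hypothesis of Lemma \ref{L:move} holds for $n\ge3$ because $m+1$ is an entry of $\ba'$. It holds for $n=2$ because no multiple of $d$ lies strictly between $m$ and $2d$. By Lemma \ref{L:ulrich}, we obtain a $d$-exact complex
\[
0\to S(m-1)^{(n-1)!(\nu-m+1)}\to S(m)^{(n-1)!(\nu-m+n)}\to M(\ba',nd)^{n-1}\to0.
\]
The tuple $(\ba',nd)$ is admissible. Indeed, if $jd$ is not an entry and $\iota_j$ is neither $0$ nor $n-1$, then $m+n-2<jd<nd$, and so $\iota_j=n-2\ge j-1$. By Lemma \ref{L:admissible}, a direct sum of copies of this complex has the required properties.
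\end{proof}

\section{Preservation of polystability}\label{S:proof}

\subsection{Comparison of indices}
The following lemma converts an isomorphism valid for all complete intersections into an inequality of indices.

\begin{lemma}\label{L:determinant}
Let $0\le m'<m$. Suppose we are given a finite-dimensional vector space $T$, a map of graded modules $\psi_l\colon S(m')^{N'}\to S(m)^N$, and a linear map $\tau_l\colon T\to S_m^N$, where both maps depend polynomially on $l\in V^r$ and do not depend on $g$. Suppose that the induced map
\[
\Phi_{g,l}=(\psi_l,\tau_l)\colon R_{m'}^{N'}\oplus T\to R_m^N
\]
is bijective whenever $\Res(g,l)\ne0$. Then $N\delta_m\ge N'\delta_{m'}$ for all $U\in\Grass(c,S_d)^\circ$ and all $\rho$.
\end{lemma}

\begin{proof}
Let $\Omega\subset S_d^c$ be the open set of regular sequences. The spaces $R_{m'}$ and $R_m$ form vector bundles on $\Omega$, so $\det\Phi$ is a section of a line bundle on the smooth variety $\Omega\times V^r$. It has no zeros outside $\{\Res=0\}$. Since $\Res$ is irreducible, there is an integer $\gamma\ge0$ such that $\det\Phi/\Res^\gamma$ is a nowhere vanishing regular section. If $r=0$, we take $\gamma=0$.

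Fix $g$ and $\rho$. Let $B'$ and $B$ be monomial bases of $R_{m'}$ and $R_m$ of total weights $\mu_{m'}$ and $\mu_m$, and fix a basis of $T$. For $\sigma\in G$, let $D(\sigma,l)$ be the determinant of $\Phi_{\sigma g,l}$ in the bases given by $\sigma B'$ and $\sigma B$. Then $D(\sigma,l)/\Res(\sigma g,l)^\gamma$ is an invertible regular function on $G\times V^r$. Since $G$ is generated by copies of the additive group, this function is a constant $\lambda\ne0$.

Now take $\sigma=\rho(t)$, and let $C(t,l)$ be the matrix of $\Phi_{\rho(t)g,l}$ in the bases given by $B'$ and $B$. By Lemma \ref{L:monomials}, its entries are polynomials in $t$ and $l$. Changing bases, we find
\[
\det C(t,l)=t^{N\mu_m-N'\mu_{m'}}D(\rho(t),l)=\lambda\,t^{N\mu_m-N'\mu_{m'}}\Res(\rho(t)g,l)^\gamma.
\]
The order in $t$ of $\Res(\rho(t)g,\,\cdot\,)=\rho(t)\Ch(g)$ is $-\mu_{\Ch}$. Hence
\begin{equation}\label{E:gamma}
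N\mu_m-N'\mu_{m'}\ge\gamma\,\mu_{\Ch}.
\end{equation}
If $c=n$, then $\mu_{\Ch}=0$ and we are done.

If $c<n$, it remains to compute $\gamma$, which does not depend on $g$ or $\rho$. Take $g=(x_1^d,\dots,x_c^d)$ and a diagonal $\rho$, and put $\omega:=w_1+\dots+w_c$. By homogeneity of the resultant, $\mu_{\Ch}=-d^c\omega$. The character of $R$ is
\[
\prod_{i\le c}(1-z^dt^{dw_i})\Big/\prod_{i\le n}(1-zt^{w_i}).
\]
Differentiating at $t=1$ and using $\sum_{i\le n}w_i=0$, we get $\mu_j=-d\omega e_j$ for all $j$. Since $\omega$ can have either sign, \eqref{E:gamma} forces $\gamma=(Ne_m-N'e_{m'})/d^{c-1}$. With this value of $\gamma$, inequality \eqref{E:gamma} is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weights}]
Whenever $\Res(g,l)\ne0$, the forms
\[
f=(g_1,\dots,g_c,l_1^d,\dots,l_r^d)
\]
are a regular sequence in $S_d$. For $\beta\in\ZZ_{\ge0}^r$, write $l^{d\beta}:=\prod l_i^{d\beta_i}$.

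(1) Take the complex of Proposition \ref{P:key}(2), with first map $\psi$, and lift the universal basis of $M''$ to subspaces $T_j\subset S_{m-jd}^N$. By \eqref{E:split} for $i=0$ and $i=1$, the space $S_m^N$ is the direct sum of $\psi(S_{m-1}^{N'})$ and the spaces $f^\alpha T_{|\alpha|}$. Its subspace $I_m^N=\sum_ig_iS_{m-d}^N$ is the direct sum of $\psi(I_{m-1}^{N'})$ and those $f^\alpha T_{|\alpha|}$ for which $(\alpha_1,\dots,\alpha_c)\ne0$. Hence $\psi$ and multiplication by the $l^{d\beta}$ give an isomorphism
\[
R_{m-1}^{N'}\oplus\bigoplus_{\beta}T_{|\beta|}\xrightarrow{\ \sim\ }R_m^N.
\]
Lemma \ref{L:determinant} yields $N\delta_m\ge N'\delta_{m-1}$, as required.

(2) By Proposition \ref{P:key}(1), some $S(m)^N$ has a universal basis $(T_j)$. As above,
\[
R_m^N=\bigoplus_\beta l^{d\beta}T_{|\beta|},\qquad R_{m-d}^N=\bigoplus_\beta l^{d\beta}T_{|\beta|+1}.
\]
Hence multiplication by $l_1^d$ on the first summand below, and by $l^{d\beta}$ on the others, is an isomorphism
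\[
R_{m-d}^N\oplus\bigoplus_{\beta_1=0}T_{|\beta|}\xrightarrow{\ \sim\ }R_m^N.
\]
Lemma \ref{L:determinant} yields $\delta_m\ge\delta_{m-d}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}: semistability}
Set $\kappa:=1/\dim S_{\nu-d}$. We claim that for every non-trivial $m$,
\begin{equation}\label{E:delta}
\delta_m\ge\kappa\delta_d\ge0.
\end{equation}
For $m\le\nu$, this follows from Theorem \ref{T:weights}(1) and $\delta_{d-1}=0$. Suppose $m>\nu$, so that $c<n$. If $n\ge3$, then $2d-1\le\nu$, and Theorem \ref{T:weights}(2) reduces the claim to the previous case. If $n=2$, then $c=1$ and $\Ch$ is an injective equivariant linear map, so $\delta_d=0$; repeated use of Theorem \ref{T:weights}(2) gives $\delta_m\ge0$.

Now let $U\in\cC$, so that $\mu_{\Ch}\ge0$. Since $e_m\ge1\ge\kappa$, we obtain from \eqref{E:delta} that
\begin{equation}\label{E:mu}
\mu_m=\delta_m+\frac{e_m}{d^{c-1}}\mu_{\Ch}\ge\kappa\Bigl(\delta_d+\frac{\mu_{\Ch}}{d^{c-1}}\Bigr)=\kappa\mu_d\ge0.
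\end{equation}
Therefore $H_m(U)$ is semistable.

\subsection{Proof of Theorem \ref{T:main}: polystability}
We determine when the index vanishes.

\begin{lemma}\label{L:limit}
Let $U\in\cC$, let $m$ be non-trivial, and put $U_0:=\lim_{t\to0}\rho(t)U$. Then $\mu_m=0$ if and only if $\mu_d=0$. In this case, $U_0\in\cC$ and
\[
\lim_{t\to0}\rho(t)H_m(U)=H_m(U_0).
\]
\end{lemma}

\begin{proof}
If $\mu_m=0$, then $\mu_d=0$ by \eqref{E:mu}. Conversely, suppose $\mu_d=0$. Choose a basis $g_1,\dots,g_c$ of $U$ whose components $g_i^0$ of lowest weight form a basis of $U_0$. If $g_i^0$ has weight $\omega_i$, then $\sum\omega_i=-\mu_d=0$. By homogeneity of the resultant,
\[
\rho(t)\Ch(g)=\Ch\bigl(t^{-\omega_1}\rho(t)g_1,\dots,t^{-\omega_c}\rho(t)g_c\bigr),
\]
which tends to $\Ch(g^0)$ as $t\to0$. Thus $\Ch(g^0)$ lies in the orbit closure of the semistable vector $\Ch(g)$, and so is non-zero and semistable. This means that $U_0\in\cC$. As $H_m$ is a morphism on $\cC$, the limit of $\rho(t)H_m(U)$ is $H_m(U_0)$. This point is semistable and fixed by $\rho$, so $\rho$ acts with weight $0$ on the corresponding line. Hence $\mu_m=0$.
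\end{proof}

By Lemma \ref{L:limit} and the numerical criterion, $H_m(U)$ is stable if and only if $U$ is. Moreover, the same one-parameter subgroups have index $0$ on $U$ and on $H_m(U)$. For each of them, $H_m(U_0)\in G\cdot H_m(U)$ if and only if $U_0\in G\cdot U$, because $H_m$ is equivariant and injective (Lemma \ref{L:immersion}). So $H_m(U)$ is polystable if and only if $U$ is. This completes the proof of Theorem \ref{T:main}. \qed

\medskip
In the Artinian case, stability has a concrete description. Following \cite{FI}, call $U\in\Grass(n,S_d)^\circ$ \emph{decomposable} if, for some basis of $V$ and some $1\le a\le n-1$, it contains $n-a$ linearly independent forms in $x_{a+1},\dots,x_n$.

\begin{corollary}
If $c=n$ and $d\le m\le\nu$, then $H_m(U)$ is stable if and only if $U$ is indecomposable.
\end{corollary}

\begin{proof}
By Theorem \ref{T:main}, we may take $m=d$. If $U$ is decomposable, the 1-PS with weight $a-n$ on $x_1,\dots,x_a$ and weight $a$ on $x_{a+1},\dots,x_n$ has $\mu_d\le0$. Conversely, suppose $\mu_d=0$ for a non-trivial $\rho$, and let $x_{a+1},\dots,x_n$ be the variables of largest weight. The forms $g_i^0$ from the proof of Lemma \ref{L:limit} have no common zero, so at least $n-a$ of them contain a monomial in $x_{a+1},\dots,x_n$. For these, $\omega_i$ is the largest weight occurring in $S_d$, whence $g_i\in k[x_{a+1},\dots,x_n]$.
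\end{proof}

\section{GIT quotients and the Mather-Yau theorem}\label{S:apps}

For $c=n$, $m=\nu$, and $\chark(k)=0$, the following two results are proved in \cite[\S5]{FI}.

\begin{corollary}\label{C:quotient}
For every non-trivial $m$, the morphism $H_m$ induces an injective morphism of good quotients
\[
\cC\gitq G\to\Gamma_m^{ss}\gitq G.
\]
If $\chark(k)=0$, it is a locally closed immersion.
\end{corollary}

\begin{proof}
By Lemma \ref{L:immersion} and Theorem \ref{T:main}, $H_m$ identifies $\cC$ with an invariant open subset $O\subset Z^{ss}$, where $Z$ is the closure of $H_m(\cC)$. Suppose $z\in Z^{ss}$ has the same image in $Z^{ss}\gitq G$ as $H_m(U)\in O$. The closed orbit in their common fiber contains a point $\lim_{t\to0}\rho(t)H_m(U)$ with $\mu_m=0$, and so lies in $O$ by Lemma \ref{L:limit}. This orbit is in the closure of $G\cdot z$, hence $z\in O$.

Thus $O$ is saturated, and its image is an open subset of $Z^{ss}\gitq G$ that is a good quotient of $\cC$. Finally, $Z^{ss}\gitq G\to\Gamma_m^{ss}\gitq G$ is injective, and is a closed immersion in characteristic $0$.
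\end{proof}

We do not know whether this morphism is always an immersion in positive characteristic.

For a form $F\in S_{d+1}$ defining an isolated singularity in characteristic $0$, let $\nabla F\in\Grass(n,S_d)^\circ$ be the span of its partial derivatives. Then $H_m(\nabla F)$ is the degree $m$ part of the Jacobian ideal of $F$.

\begin{corollary}
Assume $\chark(k)=0$ and fix $d\le m\le\nu$. There are $G$-invariant forms $\mathfrak I_1,\dots,\mathfrak I_N$ of one degree in the Pl\"ucker coordinates of $\Gamma_m$ with the following property. Two isolated singularities defined by $F,F'\in S_{d+1}$ are isomorphic if and only if $[\mathfrak I_1:\dots:\mathfrak I_N]$ takes the same value at $H_m(\nabla F)$ and at $H_m(\nabla F')$.
\end{corollary}

\begin{proof}
The singularities are isomorphic if and only if $\nabla F$ and $\nabla F'$ have the same image in $\Grass(n,S_d)^\circ\gitq G$; see \cite[\S2]{F} and \cite[\S5]{FI}. Apply Corollary \ref{C:quotient}, and choose invariants that embed $\Gamma_m^{ss}\gitq G$ in a projective space.
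\end{proof}

\begin{example}\label{X:sharp}
Let $n=2$ and $U=\langle x_1^d+x_2^d,\ x_1^{d-1}x_2\rangle$, and let $\rho$ have weights $(-1,1)$. Since $x_2^{d+1}\in I$, the limit of $\rho(t)I$ contains $(x_1^d,\,x_1^{d-1}x_2,\,x_2^{d+1})$. The latter ideal has colength $d^2$, so the two are equal. For $d\le m\le\nu$, the monomials of degree $m$ outside it are $x_1^ix_2^{m-i}$ with $m-d\le i\le d-2$. Their total weight is
\[
\mu_m=2(2d-1-m)=2\dim S_{\nu-m}.
\]
Thus all the ratios in \eqref{E:chain} are equal to $2$.
\end{example}

\begin{example}
Let $c=n-1$, and suppose that $U$ cuts out $d^{n-1}$ distinct points. By B\'ezout's theorem, a $j$-plane contains at most $d^j$ of them, and $d^j\le\frac{j+1}{n}d^{n-1}$. This is the condition for Chow semistability of a set of points \cite[Chapter 3]{GIT}. Hence every Hilbert point of a reduced zero-dimensional balanced complete intersection is semistable.
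\end{example}

\section{Complete intersections of unequal degrees}\label{S:unbalanced}

Let $I=(g_1,\dots,g_n)$ be generated by a regular sequence of degrees $d_1\ge\dots\ge d_n\ge1$. Let $P$ be the set of $\alpha\in\ZZ_{\ge0}^n$ with $\alpha_i<d_i$ for all $i$, and let $P_m$ be its subset where $|\alpha|=m$.

\begin{theorem}\label{T:unbalanced}
If $\rho$ acts on $x_1,\dots,x_n$ with weights $w_1\le\dots\le w_n$, then for every $m$,
\[
\mu(I_m,\rho)\ge\sum_{\alpha\in P_m}w(x^\alpha).
\]
Equality holds for $I=(x_1^{d_1},\dots,x_n^{d_n})$.
\end{theorem}

When all $d_i$ are equal, the right-hand side is $0$ by symmetry, so this gives a second proof of the semistability in Theorem \ref{T:intro-artin}. The argument extracts commuting matrix roots of the $g_i$, using the generalized Clifford algebra construction of Backelin and Herzog (see \cite{HUB}). Commuting linear forms with non-commutative coefficients are also the tool in the recent work \cite{OAI} on the Eisenbud-Green-Harris conjecture, and we owe to it the idea of using them to compare $I$ with an ideal of pure powers.

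\begin{lemma}[{cf.\ \cite{HUB}}]\label{L:roots}
For every form $g$ of degree $e\ge1$, there is a square matrix $Y$ of linear forms with $Y^e=g\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
If $g$ is a product of $e$ linear forms, take the cyclic $e\times e$ matrix having these forms as its non-zero entries. It remains to pass from roots $Y,Y'$ of $g,g'$ to a root of $g+g'$. Let $\zeta\in k$ be a root of the $e^{th}$ cyclotomic polynomial. The cyclic shift matrix $C$ and the matrix $D=\operatorname{diag}(1,\zeta,\dots,\zeta^{e-1})$ satisfy $C^e=D^e=\mathrm{Id}$ and $DC=\zeta CD$. The cyclotomic polynomial divides the Gaussian binomial coefficients $\binom{e}{j}_q$ in $\ZZ[q]$ for $0<j<e$. Hence, in every characteristic,
\[
(Y\otimes1\otimes C+1\otimes Y'\otimes D)^e=(g+g')\cdot\mathrm{Id}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unbalanced}]
We first arrange that $g_1,\dots,g_a,x_{a+1},\dots,x_n$ is a regular sequence for every $a$, by descending induction. Suppose this holds for some $a\ge2$. For $i<a$, replace $g_i$ by $g_i+h_ig_a$, where $h_i$ is a general form of degree $d_i-d_a$. This preserves the ideals $(g_1,\dots,g_b)$ for $b\ge a$. Consider a point of $\PP^{a-2}=\{x_a=\dots=x_n=0\}$. If $g_a$ vanishes there, it is not a common zero of the new forms $g_1,\dots,g_{a-1}$. Otherwise, being a common zero imposes $a-1$ independent conditions on the $h_i$. So for general $h_i$ there is no common zero in $\PP^{a-2}$.

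Taking tensor products of the matrices from Lemma \ref{L:roots}, we obtain a finite-dimensional space $E\ne0$ and commuting $S$-linear endomorphisms $Y_1,\dots,Y_n$ of degree $1$ of $M:=S\otimes E$, with $Y_i^{d_i}=g_i$. For each $0\le a\le n$, regard $M$ as a graded module over a polynomial ring whose variables act by $Y_1,\dots,Y_a,x_{a+1},\dots,x_n$. The sequence $g_1,\dots,g_a,x_{a+1},\dots,x_n$ is $M$-regular with finite-dimensional quotient. Thus $M$ is finitely generated of depth $n$, hence free. Its Hilbert series shows that it is freely generated by $E$. In particular,
\begin{equation}\label{E:Ybasis}
M=\bigoplus_\alpha Y^\alpha E,\qquad IM=\bigoplus_{\alpha\notin P}Y^\alpha E,
\end{equation}
and for $1\le a\le n$,
\begin{equation}\label{E:linear}
Y_aE\subset M_1=\sum_{i<a}Y_iE+\sum_{i\ge a}x_iE.
\end{equation}

Let $F_a^s\subset M$ be the sum of the spaces $x^\beta E$ with $x^\beta\in k[x_a,\dots,x_n]$ and $w(x^\beta)\ge s$. Since $w_i\ge w_a$ for $i\ge a$, equation \eqref{E:linear} gives
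\[
Y_aF_a^s\subset F_a^{s+w_a}+(Y_1,\dots,Y_{a-1})M.
\]
Let $L_\alpha$ be the sum of the spaces $Y^\beta E$ with $\beta$ lexicographically greater than $\alpha$. Multiplication by $Y_a$ maps $L_\alpha$ into $L_{\alpha'}$, where $Y^{\alpha'}=Y_aY^\alpha$. Also, $(Y_1,\dots,Y_{a-1})M\subset L_\alpha$ whenever $\alpha_1=\dots=\alpha_{a-1}=0$, and $F^s_{a+1}\subset F^s_a$. Starting from $E\subset F_n^0$ and applying the factors of $Y^\alpha$ one at a time, first the $Y_n$, then the $Y_{n-1}$, and so on, we conclude that
\[
Y^\alpha E\subset F_1^{w(x^\alpha)}+L_\alpha.
\]

So for $\alpha\in P_m$ and $\epsilon$ in a basis of $E$, the vector $Y^\alpha\epsilon$ is congruent modulo $L_\alpha$ to an element of $F_1^{w(x^\alpha)}$ of degree $m$. By \eqref{E:Ybasis} and triangularity, these elements form a basis of $(M/IM)_m=(S/I)_m\otimes E$. Dividing dimensions by $\dim E$, we see that the monomials of degree $m$ and weight at least $s$ span a subspace of $(S/I)_m$ of dimension at least
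\[
\#\{\alpha\in P_m\mid w(x^\alpha)\ge s\}.
\]
Therefore a monomial basis of $(S/I)_m$ chosen greedily in order of decreasing weight has total weight at least $\sum_{\alpha\in P_m}w(x^\alpha)$. For the ideal of pure powers, $\{x^\alpha\}_{\alpha\in P_m}$ is the only monomial basis. Both claims now follow from Lemma \ref{L:monomials}.
\end{proof}

\end{document}
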